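\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Prob}{Prob}

\title{Counting similarity classes of $4\times4$ matrices\\ over local principal ideal rings of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the similarity classes in $\M_4(A)$ and the conjugacy classes in $\GL_4(A)$ for every finite local principal ideal ring $A$. Both numbers are explicit polynomials in the order of the residue field, and they depend on nothing else but the length of $A$. No restriction is placed on the characteristic or on the ramification.
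\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $A$ be a finite commutative local principal ideal ring of length $\ell$ whose residue field has $q$ elements. Write $s_n(\ell)$ for the number of similarity classes in $\M_n(A)$, with $s_n(0)=1$, and $\kappa_n(\ell)$ for the number of conjugacy classes in $\GL_n(A)$. The notation suppresses $A$, although it is not known in general that these numbers are determined by $q$ and $\ell$. For $\kappa_n$, this is the numerical consequence of Onn's conjecture \cite{Onn} that the complex group algebra of $\GL_n(A)$ is so determined.

Avni, Onn, Prasad and Vaserstein \cite{AOPV} computed both numbers for $n\le3$. We do so for $n=4$.

\begin{theorem}\label{main}
For every $A$ as above, $s_4(\ell)$ is the coefficient of $T^\ell$ in
\[
\cZ(T)=\frac{1+q^2(q^2+q+2)T^2-q^3(q+1)^2T^3-q^5T^4}{(1-qT)(1-q^2T)^2(1-q^3T)(1-q^4T)},
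\]
and, for $\ell\ge1$, $\kappa_4(\ell)$ is the coefficient of $T^\ell$ in
\[
(1-q^{-1})\left(\cZ(T)-\frac{(q+q^2)T+q^3T^2}{(1-q^2T)(1-q^3T)(1-q^4T)}\right).
\]
In particular, the number of irreducible complex representations of $\GL_4(A)$ depends only on $q$ and $\ell$. The polynomial $s_4(\ell)$ has non-negative coefficients.
\end{theorem}

We actually determine more, namely the full distribution of the elementary divisors of $\ad X$ for $X\in\M_4(A)$ (Theorem~\ref{branching}).

\medskip

Here is what was known. By Nagornyi \cite{Nag}, similarity in $\M_{4n}(\mathbb{Z}/p^2\mathbb{Z})$ contains the problem of pairs of $n\times n$ matrices, so no list of representatives can be expected for all sizes. The case $n=3$ was refined by Avni, Klopsch, Onn and Voll \cite{AKOV}, who used it to compute representation zeta functions of groups of type $A_2$.

For larger matrices the explicit counts concern length two. At that length, independence of the ring holds for all $n$ by work of Singla \cite{Sin} and of Jambor and Plesken \cite{JP}. The classes were listed for $n=4$ by Prasad, Singla and Spallone \cite{PSS}, and for $n=5$ by Mukherjee, Sachdeva and Varghese \cite{MSV}. At arbitrary length, Berman, Derakhshan, Onn and Paajanen \cite{BDOP} proved independence of the ring when the residue characteristic exceeds an unspecified bound, but without a formula.

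The closest earlier computation is that of Zordan \cite{Zor}. He found the representation zeta functions of principal congruence subgroups of $\SL_4$ over valuation rings of characteristic $0$ and odd residue characteristic. Those functions are governed by the same elementary divisors, which he sums according to orbit size. Our argument is independent of his and applies to all rings.

\medskip

The plan of describing the passage from one length to the next by branching rules comes from \cite{AOPV}, and the use of extension modules is close to \cite{PSS}. We avoid representatives by applying Burnside's lemma, so that only orders of centralizers are needed. Two observations then suffice. If the module defined by a matrix is locally generated by two elements, its centralizers are read off from one Fitting ideal (Section~\ref{sec:two}). If it needs three generators, the centralizer equations are a multiple of those of another matrix which needs only two (Section~\ref{sec:hard}).

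The general problem is not settled here. For $n=5$ our two observations do not cover the Jordan types $(2,2,1)$ and $(2,1,1,1)$. We also do not prove that the group algebra of $\GL_4(A)$ is independent of the ring, only that the dimension of its centre is.

\subsection{Some notation}

The ring $A$ is a quotient $\oo_\ell=\oo/\pi^\ell$ of a complete discrete valuation ring $\oo$ with uniformizer $\pi$ and residue field $\kk$ \cite{Hun}. A bar denotes reduction modulo $\pi$. A \emph{random} element of a compact open subset of $\oo^m$ is one distributed by normalized Haar measure. A vector is \emph{primitive} if its reduction is non-zero.

For $X\in\M_n(\oo)$ and $i\ge1$, let $c_i(X)$ be the number of elementary divisors of $\ad X$, acting on $\M_n(\oo)$, that are divisible by $\pi^i$. Elementary divisors equal to zero are included. This number depends only on $X$ modulo $\pi^i$, and the centralizer of $X$ in $\M_n(\oo_\ell)$ has order $q^{c_1+\dots+c_\ell}$. Burnside's lemma therefore reads
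\begin{equation}\label{burnside}
s_n(\ell)=\mathbb{E}\big[q^{c_1(X)+\dots+c_\ell(X)}\big],\qquad X\text{ random in }\GL_n(\oo).
\end{equation}

Put $S=\oo[x]$, and let $V_X$ be $\oo^n$ with $x$ acting through $X$. Let $I(X)\subset S$ be the ideal generated by the minors of size $n-1$ of $x-X$. It is a Fitting ideal of $V_X$, so it can be computed from any presentation. Set $\cN(X)=S/I(X)$.

We use repeatedly that the $a\times a$ matrices of rank exactly $r$ form a smooth scheme over $\mathbb{Z}$ of relative dimension $r(2a-r)$. Thus such a matrix over $\kk$ has $q^{r(2a-r)(j-1)}$ lifts to $\oo_j$ whose minors of size $r+1$ vanish.

\section{The basic case: modules with two generators}\label{sec:two}

\subsection{Centralizers}

\begin{prop}\label{two}
Let $X\in\M_4(\oo)$, and suppose that every eigenvalue of $\bar X$ in $\bar\kk$ has at most two Jordan blocks. Then
\[
c_i(X)=4+2\dim_\kk\big(\pi^{i-1}\cN(X)/\pi^i\cN(X)\big)\qquad(i\ge1).
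\]
\end{prop}

\begin{proof}
Both sides depend only on $X$ modulo $\pi^i$. We may therefore assume that the characteristic polynomial of $X$ is separable, and then $\cN(X)$ is finite. The cokernel of $\ad X$ is $\Ext^1_S(V_X,V_X)$, which has rank $4$ over $\oo$. We show that its $\oo$-torsion is isomorphic to $\cN(X)^2$ as an $\oo$-module.

Everything decomposes over the maximal ideals of $S$ in the support of $V_X$. Let $\hat S$ be the completion at one of them, a regular local ring of dimension two with maximal ideal $\mathfrak n$. If $V_X$ is locally cyclic, then $\Ext^1$ is locally $V_X$ and $\cN(X)$ is locally zero, as required.

Otherwise $V_X$ is locally the cokernel of a $2\times2$ matrix $Q$ with entries in $\mathfrak n$. These entries generate $I=I(X)\hat S$, and the local part of $\Ext^1$ is
\[
C=\M_2(\hat S)/\big(Q\M_2(\hat S)+\M_2(\hat S)Q\big).
\]
Consider the map $\M_2(\hat S)\to\hat S$, $Y\mapsto\tr(\adj(Q)Y)$. Its coefficients are, up to sign, the entries of $Q$. Its six Koszul relations are, up to sign,
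\[
E^{12}Q,\quad E^{21}Q,\quad QE^{12},\quad QE^{21},\quad E^{11}Q-QE^{11},\quad E^{11}Q-QE^{22},
\]
where the $E^{ij}$ are the matrix units. (This is the case of size two of the complex of \cite{GN}.) Together with $E^{11}Q$, which maps to $\det Q\ne0$, they generate $Q\M_2+\M_2Q$. Hence there is an exact sequence
\[
0\longrightarrow H_1\longrightarrow C\longrightarrow I/(\det Q)\longrightarrow0,
\]
in which $H_1$ is the first Koszul homology of the four entries of $Q$. The right-hand term is free over $\oo$ and $H_1$ is finite, so $H_1$ is the torsion of $C$.

The smaller Jordan block has size at most two, so $I\not\subset\mathfrak n^3$. By the Hilbert--Burch theorem, $I$ has three generators $y_1,y_2,y_3$. After an invertible linear change, the four entries become $y_1,y_2,y_3,0$. Therefore
\[
H_1\cong\hat S/I\oplus H_1(y_1,y_2,y_3)\cong\hat S/I\oplus\Ext^2_{\hat S}(\hat S/I,\hat S),
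\]
by \cite[Theorem 1.6.16]{BH}. The last summand is the Matlis dual of $\hat S/I$, so the two summands are isomorphic as $\oo$-modules.
\end{proof}

\subsection{Random ideals}

\begin{lemma}\label{ideal}
Let $h\in S$ be a monic quadratic, chosen according to some probability law. Assume that, for every $j\ge1$, the expected number of roots of $h$ in $\oo_j$ is $\rho$. Put $R=S/(h)$ and, given $h$, choose $y_1,y_2,y_3$ independently at random in $\pi R$. Then $R/(y_1,y_2,y_3)\cong\oo_a\oplus\oo_{a+b}$ as an $\oo$-module, where, for $i,j\ge1$,
\[
\Prob(a\ge i)=q^{-6(i-1)},\qquad \Prob(a=i,\ b\ge j)=\rho\,q^{-6(i-1)}(1-q^{-3})\,q^{-3j}.
\]
\end{lemma}

\begin{proof}
Write $y=\pi^ay'$ with $y'\in R^3\cong\oo^6$ primitive. This gives the law of $a$. The ring $R/(y')$ has dimension at most one modulo $\pi$, so it is $\oo_b$ for some $b\ge0$, and $R/(y)\cong\oo_a\oplus\oo_{a+b}$.

We have $b\ge j$ if and only if the three entries of $y'$ vanish at a root $\lambda\in\oo_j$ of $h$, and such a root is unique. Fix $\lambda$. A random triple of linear polynomials vanishes at $\lambda$ with probability $q^{-3j}$. Given this, it is primitive with probability $1-q^{-3}$. Now sum over $\lambda$ and average over $h$.
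\end{proof}

\section{Reductions for $4\times4$ matrices}

\subsection{Types over a field}

Every matrix in $\M_4(\kk)$ belongs to exactly one of the following types. The number $c$ is the dimension of its centralizer.

\begin{center}
\begin{tabular}{c|l|c}
type & description & $c$\\\hline
$\ty S$ & scalar & $16$\\
$\ty D$ & a scalar plus a matrix of rank one and non-zero trace & $10$\\
$\ty N$ & a scalar plus a nilpotent matrix of rank one & $10$\\
$\ty H_\rho$ & invariant factors $(h,h)$, where $h$ has $\rho\in\{0,1,2\}$ roots in $\kk$ & $8$\\
$\ty U$ & two invariant factors, of degrees $1$ and $3$ & $6$\\
$\ty R$ & cyclic & $4$
\end{tabular}
\end{center}

Fix $\bar X$. We need the law of the sequence $(c_i(X))_{i\ge1}$ for a random lift $X$ of $\bar X$.

\subsection{Some reductions}\label{sec:easy}

Let $X_0$ lift $\bar X$, and let $L\subset\M_4(\oo)$ be a direct summand. Suppose that every lift of $\bar X$ to $\kk[\varepsilon]/(\varepsilon^2)$ can be conjugated into $\bar X+\varepsilon\bar L$ by a matrix congruent to $1$. This means that $\bar L+[\M_4(\kk),\bar X]=\M_4(\kk)$. By Hensel's lemma, the map
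\[
(1+\pi\M_4(\oo))\times\pi L\longrightarrow X_0+\pi\M_4(\oo),\qquad (g,Y)\mapsto g(X_0+Y)g^{-1},
\]
then preserves normalized measure. So $X$ may be taken at random in $X_0+\pi L$. We call this set a \emph{slice}.

\smallskip
\textbf{Type $\ty S$.} Here $X=\lambda+\pi X'$ with $X'$ random in $\M_4(\oo)$, and $c_{i+1}(X)=c_i(X')$.

\smallskip
\textbf{Type $\ty R$.} Here $\cN(X)=0$, so every $c_i$ equals $4$.

\smallskip
\textbf{Type $\ty U$.} The ring $\cN(X)$ is $\oo_b$ for some $b\ge1$. We have $b\ge j$ if and only if the $3\times3$ minors of $\lambda-X$ vanish for some $\lambda\in\oo_j$, and then $\lambda$ is unique. The reduction of $\lambda-X$ is a fixed matrix of rank two. Hence there are $q^{12(j-1)}q^{j-1}$ such pairs $(X,\lambda)$ modulo $\pi^j$, against $q^{16(j-1)}$ lifts of $\bar X$. So
\begin{equation}\label{U}
\Prob(b\ge j)=q^{-3(j-1)}.
\end{equation}

\smallskip
\textbf{Type $\ty H_\rho$.} There are vectors $e_1,e_2$ such that $e_1,e_2,Xe_1,Xe_2$ is a basis for every lift $X$. Hence the block companion matrices of the polynomials $Q=x^2+Q_1x+Q_0\in\M_2(S)$ with $\bar Q=\bar h\cdot1$ form a slice. The matrix $Q$ presents $V_X$, so
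\[
I(X)=(Q_{22},\ Q_{11}-Q_{22},\ Q_{12},\ Q_{21}).
\]
The first generator is a random monic lift $h$ of $\bar h$. The other three are independent random linear polynomials divisible by $\pi$.

Each root of $\bar h$ has $q^{j-1}$ lifts to $\oo_j$, and each lift is a root of $h$ with probability $q^{-(j-1)}$. So Lemma~\ref{ideal} applies with this $\rho$, even when $\bar h$ has a double root.

\subsection{The hard case}

There remain the types $\ty D$ and $\ty N$, for which $V_X$ needs three generators. Let $W=\oo^2$. Given a polynomial $f=x^2+ax+b$, a matrix $B\in\M_2(\oo)$, a row vector $u$ and a column vector $v$, define $X(f,B,u,v)$ on $\oo e\oplus\oo e'\oplus W$ by
\[
Xe=e',\qquad Xe'=v-ae'-be,\qquad X\xi=B\xi+u(\xi)e\quad(\xi\in W).
\]
Its module has the presentation matrix
\begin{equation}\label{pres}
\begin{bmatrix} f&-u\\-v&x-B\end{bmatrix}.
\end{equation}

After subtracting a scalar and conjugating, we have $\bar X=X(x^2+\bar ax,0,0,0)$. The type is $\ty N$ if $\bar a=0$ and $\ty D$ otherwise. The lifts of the form $X(f,B,u,v)$ make up a slice. Indeed, given any lift $X$, first replace $e'$ by $Xe$. If the coefficient of $e'$ in $X\xi$ is then $u'(\xi)$, replace each $\xi\in W$ by $\xi-u'(\xi)e$.

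Subtracting the scalar $B_{22}$ replaces $B$ by $B-B_{22}$ and $f(x)$ by $f(x+B_{22})$, which does not change the law of $f$. So we may take $B_{22}=0$. By the Cayley--Hamilton theorem,
\[
f(B)=z+wB,\qquad z=b-\det B,\quad w=a+\tr B.
\]
The vector $(B,u,v,z)$ is random in $\pi\oo^8$. The parameter $w$ is independent of it and is random in its residue class $\bar a$.

\section{Analysis of the hard case}\label{sec:hard}

\subsection{Centralizers}

\begin{lemma}\label{system}
For any $f,B,u,v$, put $F=f(B)$. The centralizer of $X(f,B,u,v)$ in $\M_4(\oo_\ell)$ is the direct sum of $\oo_\ell^2$ and the module of solutions of
\begin{equation}\label{sys}
[B,g]=pu-v\beta,\qquad ug=\beta F,\qquad gv=Fp
\end{equation}
over $\oo_\ell$. Here the unknowns are a $2\times2$ matrix $g$, a column $p$ and a row $\beta$.
\end{lemma}

\begin{proof}
Let $\varphi$ commute with $X$. Subtracting a unique linear polynomial in $X$, we arrange that $\varphi(e)=p\in W$. Write $\varphi(\xi)=g\xi+\alpha(\xi)e+\beta(\xi)e'$ for $\xi\in W$. By \eqref{pres}, these data define an endomorphism of $V_X/\pi^\ell$ exactly when
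\[
X\varphi(\xi)=\varphi(B\xi)+u(\xi)p,\qquad f(X)p=\varphi(v).
\]
The components of the first condition along $e'$, $e$ and $W$ are
\[
\alpha=\beta(B+a),\qquad ug=\alpha B+b\beta,\qquad Bg+v\beta=gB+pu.
\]
They determine $\alpha$ and give the first two equations of \eqref{sys}. The components of the second condition are
\[
up=\beta v,\qquad u(B+a)p=\beta(B+a)v,\qquad Fp=gv.
\]
The last is the third equation of \eqref{sys}. The other two follow from $[B,g]=pu-v\beta$ by taking traces against $1$ and $B$.
\end{proof}

\subsection{Rescaling}

The coefficients of \eqref{sys} are linear in $(B,u,v,F)$, and $f$ enters only through $F$. This lets us divide the system by a power of $\pi$ and still recognize it as a centralizer.

Return to the slice and write $(B,u,v,z)=\pi^m(B_1,u_1,v_1,z_1)$ with $(B_1,u_1,v_1,z_1)$ primitive. Let $\chi$ be the characteristic polynomial of $B_1$, and put
\[
X_1=X(\chi+z_1+wx,\ B_1,\ u_1,\ v_1).
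\]
The system \eqref{sys} for $X$ is $\pi^m$ times the system for $X_1$. It has eight equations in eight unknowns, so Lemma~\ref{system} gives
\begin{equation}\label{shift}
c_1(X)=\dots=c_m(X)=10,\qquad c_{m+i}(X)=c_i(X_1)\quad(i\ge1).
\end{equation}
Each value of $m\ge1$, together with each non-zero residue class of $(B_1,u_1,v_1,z_1)$, occurs with probability $q^{-8m}$. Within that class the vector is random, and it is independent of $w$.

From now on we drop the subscripts on $B_1,u_1,v_1,z_1$. The presentation \eqref{pres} of $V_{X_1}$ does not vanish modulo $\pi$ at any $x=\lambda\in\bar\kk$. If it did, $B_{22}=0$ would force $\lambda=0$, and then $\bar B$, $\bar u$, $\bar v$, $\bar z$ would all be zero. So Proposition~\ref{two} applies to $X_1$. Since $\chi$ is one of the minors of \eqref{pres}, the ideal $I(X_1)$ is generated by the $2\times2$ minors of
\[
P(x)=\begin{bmatrix} z+wx&-u\\-v&x-B\end{bmatrix}.
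\]
Call the residue class of $(B,u,v,z)$ \emph{exceptional} if $\bar w=0$ and $\bar u=\bar v=\bar z=0$. Let
\[
r_2=(q^2-1)(q+1),\qquad r_3=(q^3-1)(q^2+q+1)
\]
be the numbers of matrices of rank one in $\M_2(\kk)$ and $\M_3(\kk)$.

\begin{prop}\label{hard}
\begin{enumerate}
\item In an exceptional class, $\cN(X_1)$ has the law described in Lemma~\ref{ideal}, where $\rho$ is the number of eigenvalues of $\bar B$ in $\kk$. If $\bar w=0$, there are $q^3-1$ exceptional classes, and the sum of $\rho$ over them is $r_2$.
\item In any other class, either $\cN(X_1)=0$, or $\cN(X_1)\cong\oo_b$ with $b$ distributed as in \eqref{U}. The second alternative holds for $r_3$ classes if $\bar w\ne0$, and for $r_3-r_2$ classes if $\bar w=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The matrix $\bar B$ is not scalar, so after a change of basis in $W$ we may assume that $B_{12}$ is a unit. Using it as a pivot in $P(x)$, we find that $I(X_1)$ is generated by $\chi$ and
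\[
u_1+\frac{u_2(x-B_{11})}{B_{12}},\qquad v_2+\frac{v_1(x-B_{22})}{B_{12}},\qquad z+wx+\frac{u_2v_1}{B_{12}}.
\]
Here subscripts denote coordinates. Given $B$, these three are independent random linear polynomials divisible by $\pi$.

It remains to count roots of $\chi$, for which we return to the normalization $B_{22}=0$. The map $(B,\lambda)\mapsto\lambda-B$ is a bijection onto $\M_2(\oo_j)$. Under it, pairs with $\chi(\lambda)=0$ correspond to singular matrices. For each eigenvalue of $\bar B$ there are thus $q^{3(j-1)}$ such pairs, and this is also the number of lifts of $\bar B$. So the expected number of roots is $\rho$. Taking $j=1$ and summing over all $\bar B\neq 0$ shows that the sum of the numbers $\rho$ is $r_2$.

(2) The image of $I(X_1)$ in $\kk[x]$ contains $\bar\chi$. Suppose that it is generated by $\bar\chi$. The minors $u\adj(x-B)$ and $\adj(x-B)v$ have degree at most one, so they vanish modulo $\pi$. This gives $\bar u=\bar v=0$. Then $\bar\chi$ divides every entry of $(\bar z+\bar wx)(x-\bar B)$.

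If $\bar w=0$, it follows that $\bar z=0$, and the class is exceptional. If $\bar w\ne0$, the off-diagonal entries of $\bar B$ vanish and both diagonal entries equal $-\bar z/\bar w$. As $B_{22}=0$, this contradicts primitivity. So in a non-exceptional class the image contains a non-zero polynomial of degree at most one, and $\cN(X_1)\cong\oo_b$ for some $b\ge0$.

Now $b\ge j$ if and only if the $2\times2$ minors of $P(\lambda)$ vanish for some $\lambda\in\oo_j$, which is then unique. For fixed $w$, the map $(B,u,v,z,\lambda)\mapsto P(\lambda)$ is a bijection $\oo_j^9\to\M_3(\oo_j)$.

For $j=1$, the non-exceptional classes with $b\ge1$ therefore correspond to matrices of rank one. When $\bar w=0$, we must omit the $r_2$ of them that are supported in the lower right $2\times2$ block, since those come from exceptional classes. For general $j$, a matrix of rank one has $q^{5(j-1)}$ lifts of rank one, while a residue class has $q^{8(j-1)}$ lifts. This gives \eqref{U}.
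\end{proof}

\subsection{The branching rules}

Consider the Markov chain on the types which has the following transition probabilities. All remaining probability goes to $\ty R$.

\begin{itemize}
\item From $\ty S$, it moves to the type of a uniformly chosen element of $\M_4(\kk)$.
\item From $\ty D$, it stays with probability $q^{-8}$ and moves to $\ty U$ with probability $r_3q^{-8}$.
\item From $\ty N$, it stays with probability $q^{-8}$ and moves to $\ty U$ with probability $(r_3-r_2)q^{-8}$. It moves to $\ty H_\rho$ with probability $m_\rho q^{-8}$, where $m_\rho$ counts the non-scalar matrices in $\M_2(\kk)$ with $\rho$ eigenvalues in $\kk$, modulo scalars. Thus $\sum m_\rho=q^3-1$ and $\sum\rho m_\rho=r_2$.
\item From $\ty H_\rho$, it stays with probability $q^{-6}$ and moves to $\ty U$ with probability $\rho(q^3-1)q^{-6}$.
\item From $\ty U$, it stays with probability $q^{-3}$.
\end{itemize}

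\begin{theorem}\label{branching}
Let $X$ be a random lift of $\bar X\in\M_4(\kk)$. The sequence $(c_i(X))_{i\ge1}$ has the same law as the sequence of values of $c$ along this chain, started at the type of $\bar X$. In particular, this law depends on $\oo$ only through $q$.
\end{theorem}

\begin{proof}
For $\ty R$, $\ty U$ and $\ty H_\rho$, combine Section~\ref{sec:easy} with Proposition~\ref{two} and Lemma~\ref{ideal}. For $\ty D$ and $\ty N$, use \eqref{shift} and Proposition~\ref{hard} as well. For $\ty S$, use $c_{i+1}(X)=c_i(X')$ and induct on the number of terms of the sequence.
\end{proof}

\section{Enumeration of similarity classes}

\subsection{Matrices}

For $\bar X$ of type $t$, define $\psi_t$ by
\[
\sum_{\ell\ge1}\mathbb{E}\big[q^{c_1(X)+\dots+c_\ell(X)}\big]T^{\ell-1}=\frac{q^4(1+\psi_t)}{1-q^4T},
\]
where $X$ is a random lift of $\bar X$. Let $p_{tt'}$ be the transition probabilities. Theorem~\ref{branching} gives $\psi_{\ty R}=0$ and
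\begin{equation}\label{rec}
\psi_t=q^{c(t)-4}-1+q^{c(t)}T\sum_{t'}p_{tt'}\psi_{t'}.
\end{equation}
By \eqref{burnside},
\begin{equation}\label{total}
\sum_{\ell\ge0}s_4(\ell)T^\ell=\frac{1+q^4T\,\Psi}{1-q^4T},
\end{equation}
where $\Psi$ is the average of $\psi_t$ over $\GL_4(\kk)$.

The system \eqref{rec} is triangular, and $\psi_{\ty H_\rho}=\psi_{\ty H_0}+\rho(\psi_{\ty U}+\eta)$ for a function $\eta$ independent of $\rho$. Put $\tau=q^2T$ and $\Gamma=(q^2-1)/\big((1-\tau)^2(1-q\tau)\big)$. Solving, we obtain
\begin{align*}
\psi_{\ty D}&=\Gamma\,(q^2+q+1)(1-\tau)\big(q^2-q+1+(q^2-q-1)\tau\big),\\
\psi_{\ty N}-\psi_{\ty D}&=\Gamma\,q\tau\big(q^4-2q+1+(q^4-2q^3+1)\tau\big),\\
\psi_{\ty H_0}&=\Gamma\,(q^2+1)(1-\tau)(1-q\tau),\\
\eta&=-\Gamma\,(1-\tau)(1-q^3\tau),\\
\psi_{\ty U}&=\Gamma\,(1-\tau)^2.
\end{align*}
In a sum of $\psi_t$ over a set of non-scalar matrices, these five functions occur with the multiplicities in the five rows below. We write $\delta=(q^3-1)(q^2+1)$.

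\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
& $\M_4(\kk)$ modulo scalars & $\GL_4(\kk)$\\\hline
$\#\ty D+\#\ty N$ & $(q^4-1)^2/(q-1)$ & $(q^4-1)(q^4-q^3-1)$\\
$\#\ty N$ & $\delta(q+1)$ & $\delta(q^2-1)$\\
$\sum\#\ty H_\rho$ & $q(q^3-1)(q^5+q^3-1)$ & $q(q^3-1)(q^6-q^5-q^3-q+1)$\\
$\sum\rho\,\#\ty H_\rho$ & $\delta q(q^3+q^2-1)$ & $\delta q(q^4-q^3-q^2-q+1)$\\
$\#\ty U+\sum\rho\,\#\ty H_\rho$ & $\delta q(q^4-1)(q^2+q+1)$ & $\delta(q^8-q^7-q^6+q^3+q)$
\end{tabular}
\end{center}

The first two rows count matrices of rank one according to their trace. The next two follow from the sizes of the classes with invariant factors $(h,h)$. For $\rho=0,1,2$ these sizes are
\[
q^4(q-1)(q^3-1),\qquad q(q^3-1)(q^4-1),\qquad q^4(q^2+1)(q^2+q+1).
\]
The last row counts pairs $(\bar X,\lambda)$ for which $\bar X-\lambda$ has rank two. In $\GL_4(\kk)$ we may scale $\lambda$ to $1$ and choose the image $U$ of $\bar X-1$. The restriction $\phi$ of $\bar X-1$ to $U$ must make $1+\phi$ invertible. There is one such $\phi$ of rank $0$, there are $(q+1)(q^2-q-1)$ of rank $1$, and the others have rank $2$. They extend to surjections $\kk^4\to U$ in $|\GL_2(\kk)|$, $q^4-q^2$ and $q^4$ ways respectively.

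The two columns give the sums $\delta\Gamma P_{\M}$ and $\delta\Gamma P_{\GL}$, where
\begin{align*}
P_{\M}={}&q^7+3q^6+2q^5+q^4+1\\
&-(2q^7+q^6+2q^5+3q^4+3q^3+2q^2+q+2)\tau\\
&+(q^7+q^3+2q^2+3q+1)\tau^2,\\
P_{\GL}={}&q^8+q^7-3q^6-q^5+q^4+q-1\\
&+(-2q^8+2q^7+2q^6-2q^5-q^4+q^3+q^2-q+2)\tau\\
&+(q^8-q^7-q^6+q^5+q^3+q^2-2q-1)\tau^2.
\end{align*}
By \eqref{rec}, $\psi_{\ty S}=(q^{12}-1+qT\delta\Gamma P_{\M})/(1-qT)$. Since $|\GL_4(\kk)|=q^6(q-1)(q^2-1)^2\delta$, we get
\begin{align*}
\Psi&=\frac{(q-1)\psi_{\ty S}+\delta\Gamma P_{\GL}}{|\GL_4(\kk)|}\\
&=\frac{q^2(q+1)^2+q(2-q-q^2-2q^3)\tau+(q+1)^2(q^2-1)\tau^2-(q^3+1)\tau^3}{q^5(1-qT)(1-q^2T)^2(1-q^3T)}.
\end{align*}
Substituting in \eqref{total} gives $\cZ(T)$. The coefficients are non-negative because
\[
\cZ(T)=\frac{1+qT+q^2(q^2+q+2)T^2}{(1-q^2T)^2(1-q^3T)(1-q^4T)}+\frac{q^2T^2(1+qT)}{(1-qT)(1-q^2T)(1-q^3T)(1-q^4T)}.
\]

\subsection{Invertible matrices}

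Fix $\ell\ge1$, and work modulo $Y^5$. Let $\nu_\oo(Y)$ be the generating function, by size, of the similarity classes over $\oo_\ell$ whose reduction is nilpotent. The primary decomposition (see \cite{Sin,PSS}) gives
\[
\sum_ns_n(\ell)Y^n=\prod_{f}\nu_{\oo^{(\deg f)}}(Y^{\deg f}).
\]
Here $f$ runs over the monic irreducible polynomials over $\kk$, and $\oo^{(d)}$ is the unramified extension of $\oo$ of degree $d$. Omitting the factor $f=x$ gives $\sum_n\kappa_n(\ell)Y^n$.

For $n\le4$ the numbers $s_n(\ell)$ are polynomials in $q$ that are valid for all rings. By induction on $n$, so are the coefficients of $\nu_\oo$. Define $a_n(q)$ by $\sum s_nY^n=\Exp(\sum a_nY^n)$, where $\Exp$ is the plethystic exponential in $q$ and $Y$. The identity $\sum_{\deg f\mid r}\deg f=q^r$ then yields
\[
\nu_\oo=\Exp\Big(q^{-1}\sum a_nY^n\Big),\qquad \sum\kappa_nY^n=\Exp\Big(\theta\sum a_nY^n\Big),\qquad\theta=1-q^{-1}.
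\]
Put $y=q^\ell$. The formulas of \cite{AOPV} for $n\le3$ amount to
\[
a_1=y,\qquad a_2=\frac{y(y-1)}{q-1},\qquad \sum_{\ell\ge1}a_3T^\ell=\frac{qT(1+qT)}{(1-qT)(1-q^2T)(1-q^3T)}.
\]
Let
\[
\sigma=\frac{a_2(q)^2+a_2(q^2)}{2}=\frac{y^2(y-1)(qy-1)}{(q-1)(q^2-1)}.
\]
The coefficients of $Y^4$ in the two exponentials are
\[
s_4=a_4+ya_3+\sigma+y^2a_2+y^4,\qquad
\kappa_4=\theta a_4+\theta^2ya_3+q^{-2}y^3(y-1)+\theta^2y^2a_2+\theta y^4.
\]
Eliminating $a_4$ gives $\kappa_4=\theta(s_4-q^{-1}ya_3-\sigma)$. Finally,
\[
\sum_{\ell\ge1}(q^{-1}ya_3+\sigma)T^\ell=\frac{qT(1+q^2T)+q^2T}{(1-q^2T)(1-q^3T)(1-q^4T)}.
\]
This completes the proof of Theorem~\ref{main}. \qed

\medskip

For $\ell=1$ the theorem returns the classical values $q^4+q^3+2q^2+q$ and $q^4-q$. For $\ell=2$ it gives
\begin{align*}
s_4(2)&=q^8+q^7+3q^6+3q^5+5q^4+3q^3+3q^2,\\
\kappa_4(2)&=q^8+q^6-q^5+2q^4-2q^3+2q^2-3q,
\end{align*}
in agreement with \cite{PSS}.

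\end{document}
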